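\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Slope 1 over unramified fields]{Reductions of Galois representations of slope 1\\ over unramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 5$ and let $K$ be a finite unramified extension of $\Q_p$. We determine the semisimplified mod $p$ reductions of the irreducible two-dimensional crystalline representations of $G_K$ of slope 1. The weights may be arbitrarily large and need not be regular or generic, and the Hodge filtration is arbitrary. The answer is read off from a periodic point of an explicit map on $p$-adic discs. The proof uses Kisin modules and their monodromy operator.
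\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq5$ be a prime, let $K$ be the unramified extension of $\Q_p$ of degree $f$, and put $q=p^f$. We study the mod $p$ reductions of two-dimensional crystalline representations of $G_K$. For $K=\Q_p$ these are known in small weights \cite{Br03}, in large slopes \cite{BLZ,BL}, and in slopes less than 1 \cite{BG09,BG13}. Bhattacharya, Ghate and Rozensztajn \cite{BGR} settled slope 1 in all weights. Recent work treats most cases of slope 2 \cite{GM} and of fractional slopes below $p-1$ \cite{BGV}. These results on small slopes rest on the $p$-adic Local Langlands Correspondence for $\mathrm{GL}_2(\Q_p)$, which is not available for $f>1$. In that case there are results for weights at most $p$ \cite{FL,GLS}, for a range of weights below $2p$ \cite{Guz}, and for special families \cite{Dou}. There are also general constraints on the reduction \cite{BGK}, an algorithm for an individual representation \cite{CL}, and a study of the automorphic side for slopes in $(0,1)$ \cite{GP}. Here we determine the reduction in slope 1 for every $f$.

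We first fix notation. Let $E/\Q_p$ be a finite extension, which we enlarge when needed, and let $v$ be the valuation with $v(p)=1$. Index the embeddings $\sigma_i:K\to E$ periodically by $i\in\Z$, so that $\sigma_{i-1}=\sigma_i\circ\mathrm{Frob}$. Let $\omega_i$ be the reduction of the character $g\mapsto\sigma_i(g(\varpi)/\varpi)$ of $G_K$, where $\varpi^{q-1}=-p$. Define $\omega_i'$ likewise for the unramified quadratic extension $K'$ of $K$. The unramified character sending geometric Frobenius to $x$ is written $\mu_x$.

Let $V$ be an absolutely irreducible two-dimensional crystalline representation of $G_K$, and put $D=D_{\rm cris}(V^*)=\bigoplus_{i\bmod f}D_i$. After a twist, the filtration of $D_i$ jumps at $0$ and $h_i\geq0$, and $\varphi^f$ has characteristic polynomial $X^2-a_pX+p^h$, where $h=h_1+\dots+h_f$. We assume throughout that
$$v(a_p)=1\quad\text{and}\quad h\geq3;$$
the case $h\le2$ is covered by \cite{FL}. Let $\alpha$ be the root of valuation 1. Put
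$$N_i=\Big\lceil\sum_{n\geq1}h_{i+n}p^{-n}\Big\rceil-1,\qquad b_i=h_i+N_i-pN_{i-1}.$$
The \emph{digits} $b_i$ lie in $[0,p-1]$ and are not all zero, and $\det\bar V=\prod_{i=1}^f\omega_i^{b_i}$. We write $\ind(\chi)$ for the irreducible representation with this determinant whose restriction to inertia is $\chi\oplus\chi^q$.

When $f>1$, the weights and $a_p$ no longer determine $V$. In Section~\ref{normal} we attach to $V$ numbers $y_i,w_i\in E$, for $i\in\Z$. They are linear forms in the parameters of the Hodge filtration, whose coefficients are computed from the weights and $a_p$ by an explicit convergent recursion. They are multiplied by $\alpha^{-2}$ when $i$ is replaced by $i+f$. Moreover $y_i=0$ if $b_{i+1}=0$, and $w_i=0$ if $b_i=1$.

By an \emph{ideal of depth} $r\in\Q$ we mean one of the subsets $\{v\geq r\}$ (\emph{closed}) or $\{v>r\}$ (\emph{open}) of $\bar\Q_p$. A \emph{disc} is a coset $t+I$ of an ideal, and its \emph{closure} is the closed disc with the same centre and depth. The \emph{fold} $c*I$ of $I$ at $c\in\bar\Q_p$ is $I$ itself if $c\in I$. If $c\notin I$, it is the ideal of the opposite type and of depth $2v(c)-r$, and we call the fold \emph{effective}. Define
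$$\Theta_i(t+I)=y_i+\delta+w_i*J,\qquad
J=\begin{cases}I,&b_i=0,\\ t*I,&b_i\neq0,\end{cases}\qquad
\delta=\begin{cases}t,&b_i=0,\\ -w_i^2/t,&b_i=2\text{ and }t\notin I,\\ 0,&\text{otherwise.}\end{cases}$$
So step $i$ has a \emph{first fold} at $t$ (absent if $b_i=0$) and a \emph{second fold} at $w_i$. Its \emph{exponent} $n_i$ is given by the following table.
$$\begin{array}{c|cccc}
J&\text{closed}&\text{closed}&\text{open}&\text{open}\\
w_i*J&\text{closed}&\text{open}&\text{closed}&\text{open}\\ \hline
n_i&0&1&b_i-1&b_i
\end{array}$$
The \emph{orbit} of a disc $\Delta_0$ is the sequence $\Delta_i=\Theta_i(\Delta_{i-1})$, and we set $\Theta(\Delta_0)=\alpha^2\Delta_f$.

\begin{theorem}\label{main}
Let $p\geq5$ and let $V$ be as above, of slope $v(a_p)=1$. Exactly one of the following holds.
\begin{enumerate}
\item $\Theta$ fixes a disc $\Delta_0$. For any such disc,
$$\bar V^{ss}\cong\mu_{\bar\lambda}\prod_{i=1}^f\omega_i^{n_i}\ \oplus\ \mu_{\bar\lambda^{-1}}\prod_{i=1}^f\omega_i^{b_i-n_i},\qquad
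\lambda=a_p^{\pm1}\prod_{\rm closed\to open}(-c)\prod_{\rm open\to closed}c^{-1}.$$
The products defining the unit $\lambda$ run over the effective folds in steps $1,\dots,f$, with $c$ the point of the fold. The sign is $+$ if $\Delta_0$ is open and $-$ if it is closed.
\item $\Theta$ exchanges two discs $\Delta_0$, $\Theta(\Delta_0)$ with the same closure, and $n_i\neq n_{i+f}$ for some $i$. For any such pair,
$$\bar V^{ss}\cong\ind\Big(\prod_{i=1}^{2f}(\omega_i')^{n_i}\Big)$$
is irreducible, with one exception. If $b_k=1$, all other digits in a period vanish, $p\nmid h_k$, and no second fold is effective, then
$$\bar V^{ss}\cong\mu_{\bar\lambda}\oplus\mu_{\bar\lambda^{-1}}\omega_k,\qquad\lambda=\frac{a_p}{p\,h_k}.$$
\end{enumerate}
\end{theorem}

The statement simplifies when there are no small digits. Call $k$ \emph{dominant} if $y_k\ne0$ and $v(y_j)>v(y_k)-1$ for $k<j<k+f$.

\begin{cor}\label{generic}
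Suppose that all $b_i\geq4$. If $k$ is dominant, then
$$\bar V^{ss}\cong\begin{cases}
\mu_{\bar\lambda}\,\omega_k^{-1}\prod_{i=1}^f\omega_i^{b_i}\oplus\mu_{\bar\lambda^{-1}}\omega_k,\ \text{ with }\lambda=\dfrac{b_k-1}{b_k-h_k}\cdot\dfrac{a_p}{p},&\text{if }p\nmid h_k-b_k,\\[2mm]
\ind\big(\prod_{i=k+1}^{k+f}(\omega'_i)^{b_i}\big),&\text{if }p\mid h_k-b_k.
\end{cases}$$
If no index is dominant, then Theorem~\ref{main} holds with all $w_i$ replaced by $0$.
\end{cor}

\begin{remark}\
\begin{itemize}
\item For $f=1$ the corollary is the generic case of \cite[Theorem 1.1]{BGR}. The special cases of that theorem come from the digits $1$, $2$ and $3$; see Section~\ref{examples}. Theorem~\ref{main} allows these digits, and the digit $0$, in any arrangement.
\item Slope 1 is the largest slope at which, in every weight, irreducibility keeps the Hodge filtration away from the $\alpha$-eigenline. Our coordinates depend on this.
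\item We do not treat larger slopes, ramified fields, or $p=2,3$. We also do not give a closed expression for the limits $y_i$, $w_i$.
\end{itemize}
\end{remark}

The proof has three steps. The $\alpha$-eigenline makes Kisin's $\varphi$-module triangular. In Section~\ref{normal} we put its extension class in a normal form, and use the monodromy operator to show that the first two coefficients $y_i$, $w_i$ control all the others. A disc corresponds to a lattice together with a line in its reduction, and $\Theta_i$ describes how Frobenius moves these. In Section~\ref{discs} we find a periodic disc by a fixed point argument on a tree. In Section~\ref{reduction} we show that on the corresponding lattices Frobenius is integral up to a removable error, and that its reduction preserves the lines.

The use of Kisin modules for this problem follows Bergdall and Levin \cite{BL}. Lemma~\ref{lift} is a variant of their descent argument and of that in \cite[\S6]{Ked}. The normal form is an analogue of Colmez's description of extensions of rank one $(\varphi,\Gamma)$-modules \cite{Col}.

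\section{Basics}

\subsection{Laurent series}
Let $u$ be a variable, $z=u^{-1}$, and $\varphi(u)=u^p$. For a series $C=\sum_{j\in\Z}c_jz^j$ over $E$ and $\theta>0$, put $v_\theta(C)=\inf_j(v(c_j)-j\theta)$. We call $j$ the \emph{degree} of the term $c_jz^j$, and write $C^{\geq a}$ and $C^{<a}$ for the parts of degree $\geq a$ and $<a$. A series is \emph{integral} if all $v(c_j)\geq0$. An integral series which converges on the circle $v(u)=\theta$ converges for $0<v(u)\le\theta$, and has a reduction in $\bar\F_p((u))$. These notions apply to matrices entrywise. We set
$$n(x)=\mat1x01,\qquad\bar n(x)=\mat10x1,\qquad d(x)=\mat100x.$$

\subsection{Kisin's module}
Kisin \cite[\S1.2]{Kis} attaches to $D$ a vector bundle $\M=\bigoplus\M_i$ on the open unit disc. Its sections are meromorphic $D$-valued functions, and $\varphi^*\M_{i-1}\to\M_i$ is an isomorphism away from $u=-p$. On the region $v(u)>1/p$, the bundle $\M_i$ is generated by $D_i$ and $(u+p)^{-h_i}\Fil^{h_i}D_i$. Let $K_\infty$ be obtained from $K$ by adjoining compatible $p$-power roots of $-p$. We use two results.
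\begin{itemize}
\item $\M$ descends to a $\varphi$-module over $\mathcal O_K[[u]]$. After inverting $p$, the associated \'etale $\varphi$-module corresponds to $V|_{G_{K_\infty}}$ under Fontaine's contravariant functor \cite[1.3.8, 1.3.13, 2.1.5]{Kis}.
\item Base change of \'etale $\varphi$-modules from the bounded Robba ring to the Robba ring is fully faithful \cite[Theorem 6.3.3]{Ked}.
\end{itemize}
Thus any \'etale lattice in $\M$ over the Robba ring gives a $G_{K_\infty}$-stable lattice in $V$. Its reduction determines $\bar V^{ss}$, because $G_{K_\infty}$ surjects onto the tame quotient of $G_K$. The rank one mod $p$ module with partial Frobenii $\gamma_iu^{n_i}$ corresponds to the character
\begin{equation}\label{rankone}
\mu_{(\gamma_1\cdots\gamma_f)^{-1}}\prod_{i=1}^f\omega_i^{n_i}.
\end{equation}

Let $e_0,e_0'\in D_0$ be eigenvectors of $\varphi^f$ for $\alpha$ and $p^h/\alpha$, and put $e_i=\varphi^i(e_0)$ and $e_i'=\varphi^i(e'_0)$ for $i\in\Z$. Since $V$ is irreducible, the sum over a period of those $h_i$ for which $e_i\in\Fil^{h_i}D_i$ is less than $v(\alpha)=1$. So if $h_i>0$, then
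$$\Fil^{h_i}D_i=E\,(e_i'+x_ie_i)$$
for a unique $x_i\in E$. Put $x_i=0$ if $h_i=0$. Define $H_i$ by $H_0=0$ and $H_i-H_{i-1}=h_i$, and set
$$\Lambda_i=p^{H_i}u^{N_i}\prod_{n\geq0}\Big(1+\frac{u^{p^n}}p\Big)^{h_{i-n}},\qquad Q_i=\frac{\Lambda_i}{\varphi(\Lambda_{i-1})}=u^{b_i}(1+pz)^{h_i}.$$
Then $e_i$ and $(e_i'+x_ie_i)/\Lambda_i$ form a basis of $\M_i$ for $1/p<v(u)<\infty$. Replacing $i$ by $i+f$ multiplies these vectors by $\alpha$ and $\alpha^{-1}$. In these bases $\varphi:\M_{i-1}\to\M_i$ has matrix
\begin{equation}\label{start}
n(C_i)\,d(Q_i),\qquad C_i=(x_{i-1}-x_i)/\Lambda_i.
\end{equation}
We expand $C_i$ on the annulus $1/p<v(u)<1$. Note that $C_{i+f}=\alpha^{-2}C_i$.

\subsection{A useful lemma}

\begin{lemma}\label{lift}
Let $1/p<\theta<1$. Suppose that the $\M_i$ have bases on $\theta\le v(u)\le p\theta$, of period $f$, in which $\varphi$ has matrices $(1+X_i)M_i$ on the circle $v(u)=\theta$. Assume that $v_\theta(X_i)>0$, that $M_i$ is integral with determinant $Q_i$, and that:
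\begin{enumerate}
\item[(a)] $v_\theta(M_i)\geq0$ if $b_i\neq0$, and $v_\theta(M_i)\geq-\theta$ if $b_i=0$;
\item[(b)] if all digits equal $p-1$, then the second row of every $M_i$, and the upper left entry of some $M_i$, have $v_\theta>0$.
\end{enumerate}
Then the $\bar M_i$ define the \'etale $\varphi$-module of the reduction of a lattice in $V|_{G_{K_\infty}}$. For bases of period $2f$, the same holds over $K'$.
\end{lemma}

\begin{proof}
By (a), every matrix $X$ satisfies
\begin{equation}\label{height}
v_\theta(M_iXM_i^{-1})\geq v_\theta(X)-\max(b_i,2)\theta.
\end{equation}
By successive approximation write $1+X_i=(1+X_i^+)(1+X_i^-)$, where $X_i^+$ involves only positive powers of $u$, $X_i^-$ only the other powers, and $v_\theta(X_i^\pm)\geq v_\theta(X_i)$. The coefficients of $X_i^-$ have positive valuation. So $M_i'=(1+X_i^-)M_i$ is integral, has the same reduction as $M_i$, and satisfies \eqref{height}. Changing bases by the $1+X_i^+$ gives the matrices $(1+X_i')M_i'$, where
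$$X_i'=M_i'\,\varphi(X_{i-1}^+)\,(M_i')^{-1},\qquad v_\theta(X_i')\geq v_\theta(X_{i-1})+(p-1-\max(b_i,2))\theta.$$
We iterate this. If some digit is less than $p-1$, then $c=\min_iv_\theta(X_i)$ increases by at least $\theta$ in every period.

If all digits equal $p-1$, we work modulo terms with $v_\theta\geq c+\varepsilon$, for a small $\varepsilon>0$ depending only on the initial data. By (b), after one round only the upper right entries of the errors survive. Each further round takes the positive part of such an entry, applies $\varphi$, and multiplies by $a_i^2/Q_i$, where $a_i$ is the upper left entry of $M_i$. By (b), nothing survives a further period, so $c$ increases by at least $\varepsilon$.

In both cases the process converges to bases in which $\varphi$ has integral matrices $M_i^\infty$ with reductions $\bar M_i$. These matrices are invertible on $0<v(u)\le\theta$. Applying $\varphi$ and then $(M_i^\infty)^{-1}$ repeatedly extends the bases to $0<v(u)\le p\theta$, where they span an \'etale lattice.
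\end{proof}

\section{A normal form}\label{normal}

\subsection{Definition of $y_i$ and $w_i$}
Consider families of series $C_i=\sum_jc_{i,j}z^j$ with $C_{i+f}=\alpha^{-2}C_i$. Adding $G_ie_i$ to the second basis vector in \eqref{start} replaces $C_i$ by
\begin{equation}\label{cob}
C_i-G_i+Q_i^{-1}\varphi(G_{i-1}).
\end{equation}
Call the term $c_{i,j}z^j$ \emph{normal} if $j\geq1$ and $j\not\equiv b_i\bmod p$, or if $j=0$ and $b_{i+1}\neq0$. Starting from \eqref{start}, we apply \eqref{cob} repeatedly, each time with
\begin{equation}\label{rec}
G_i=\sum_{\substack{j<0,\text{ or}\\ j=b_{i+1}=0}}c_{i,j}z^j\ -\sum_{\substack{l\geq0\\ pl+b_{i+1}>0}}c_{i+1,\,pl+b_{i+1}}\,z^l.
\end{equation}

\begin{lemma}
For $1/2<\theta<1$, this recursion converges geometrically for $v_\theta$ to a family $F_i$ having only normal terms. The sum of the series \eqref{rec} converges on $\theta\le v(u)\le p\theta$.
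\end{lemma}

\begin{proof}
Give a term in position $i$ the weight $v_\theta+2i/f$, which is periodic in $i$. The first sum in \eqref{rec} replaces $cz^j$ by $cz^{pj}/Q_{i+1}$ in position $i+1$. Since $pj+b_{i+1}\le j$, the weight increases by at least $2/f$. The second sum replaces a term $cz^j$ in position $i$, with $j=pl+b_i$, by $cz^j(1-(1+pz)^{-h_i})$ together with $cz^l$ in position $i-1$. The former gains at least $1-\theta$. The latter is normal if $l=0$, and gains at least $4\theta-2$ otherwise. So the non-normal part tends to zero geometrically. For the last claim, $v_{p\theta}(cz^j)\geq v_\theta(cz^j)$ if $j\le0$, and $v_\theta(cz^l)\geq v_{p\theta}(cz^l)\geq v_\theta(cz^{pl+b_i})$ if $l\geq0$.
\end{proof}

From now on $c_{i,j}$ denotes the coefficient of $z^j$ in $F_i$, and we define
$$y_i=c_{i,0},\qquad w_i=c_{i,1}.$$
We have obtained bases $(e_i,g_i)$ of $\M_i$ on $1/2<v(u)<p$, with $g_{i+f}=\alpha^{-1}g_i$, in which $\varphi$ has matrices $n(F_i)d(Q_i)$.

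\subsection{Bounds on the other coefficients}

\begin{prop}\label{bounds}
Let $(r_i)$ be a non-increasing real sequence with $r_{i+f}=r_i-2$. Suppose that $v(y_i)\geq r_i-1$ and $v(w_i)\geq r_i$ for all $i$. Then:
\begin{enumerate}
\item[(i)] If $b_i\neq2$, then $v_1(F_i-y_i)\geq\min(v(w_i),r_{i-1})-1$.
\item[(ii)] If $b_i=2$, then $v_1(F_i-y_i-w_iz)\geq r_{i-1}-2$.
\item[(iii)] If $b_i\geq2$, then $v\big((b_i-1+pN_{i-1})w_i+pN_iy_i\big)\geq\min(r_{i-1}+1,\ r_{i+1}+b_{i+1}-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F_i=C_i-G_i+Q_i^{-1}\varphi(G_{i-1})$ with $C_i$ as in \eqref{start}. The operator $\partial_i=\Lambda_i^{-1}\circ u\frac d{du}\circ\Lambda_i$, a form of Kisin's monodromy operator, kills $C_i$ and satisfies $\partial_iQ_i^{-1}\varphi=pQ_i^{-1}\varphi\,\partial_{i-1}$. Put
$$P_i=-(1+pz)\partial_iG_i=\sum_jP_{i,j}z^j,\qquad T_i=\sum_lP_{i-1,l}\,z^{p(l-1)+b_i},\qquad W_i=\frac{(1+pz)^{1-h_i}}{1+u^p/p}.$$
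The logarithmic derivative of $\Lambda_i$ has at most a simple pole at $-p$, so $P_i$ converges on all of $1/2<v(u)<p$. On $1/2<v(u)<1$ we compute
\begin{gather}
(1+pz)\partial_iF_i+W_iT_i=P_i,\label{mono}\\
(1+pz)\partial_iz^j=(b_i-j+pN_{i-1})z^j+p(N_i-j)z^{j+1}+L_iz^j,\label{op}
\end{gather}
where $L_i=(1+pz)\sum_{n\geq1}h_{i-n}p^nu^{p^n}/(p+u^{p^n})$ is a power series in $u$ with $v_\theta(L_i)\geq p\theta$.

We first show that
\begin{equation}\label{crude}
v_1(F_i),\ v_1(P_i),\ v_1(T_i)\ \geq\ r_i-1.
\end{equation}
Fix $2/3<\theta<1$. Give a term of $F_i$, $P_i$ or $T_i$ the weight $v_\theta-r_i$, and suppose that the least weight $m$ is less than $-1$. Modulo terms of weight greater than $m$, equation \eqref{mono} reads
$$\sum_{j\geq2}(b_i-j)c_{i,j}z^j+T_i\equiv P_i.$$
A term of $P_i$ of degree $j\geq2$ gives a term of $T_{i+1}$ of degree at least $j+3$, whose weight is smaller by at least $3\theta-2>0$. So $P_i^{\geq2}\equiv0$. By normality, the sum on the left involves only degrees $j\not\equiv b_i\bmod p$, while $T_i$ involves only degrees $j\equiv b_i$. Hence $F_i\equiv0$, $T_i^{\geq2}\equiv0$ and $P_i\equiv T_i$.

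A term of $P_i$ of weight $m$ therefore has degree $j=p(l-1)+b_i\le1$, and comes from the term of degree $l$ of $P_{i-1}$. Here $j\le l$. So the latter term has weight at most $m-(r_{i-1}-r_i)$, which forces it to have weight $m$, and $r_{i-1}=r_i$. Repeating this $f$ times contradicts $r_{i-f}=r_i+2$. Thus $m\geq-1$, and \eqref{crude} follows on letting $\theta\to1$.

We have $r_{i+1}+b_{i+1}\geq r_{i-1}-3$; for $f=1$ this uses $b_{i+1}\geq1$. So the bound on $T_{i+1}$ in \eqref{crude} gives
\begin{equation}\label{P}
v(P_{i,1})\geq r_{i+1}+b_{i+1}-1,\qquad v_1(P_i^{\geq2})\geq r_{i-1}-1.
\end{equation}
By the bound on $P_{i-1}$, the terms of $T_i$ with $l\le0$ have $v_1\geq r_{i-1}$, and the term with $l=1$ has $v_1\geq r_{i-1}-b_i$.

Let $a=2$ if $b_i\neq2$, and $a=3$ if $b_i=2$. Take the part of \eqref{mono} of degree $\geq a$. As above, the leading terms of $(1+pz)\partial_iF_i^{\geq a}$ and $W_iT_i^{\geq a}$ cannot cancel. Therefore
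$$v_\theta(F_i^{\geq a})\geq\min\Big(v_\theta(P_i^{\geq a}),\ v_\theta(T_i^{<a}),\ v_\theta\big(((1+pz)\partial_iF_i^{<a})^{\geq a}\big)\Big).$$
The first two quantities are at least $r_{i-1}-a+1$. The last series is $p(N_i-1)w_iz^2$ if $a=2$, and zero if $a=3$. Letting $\theta\to1$ proves (i) and (ii).

Finally, $L_iF_i$ and $(W_i-(1+pz)^{1-h_i})T_i$ have $v_1\geq r_i+p-2\geq r_{i-1}$. So for $1\le j\le b_i$, modulo elements of valuation $\geq r_{i-1}+j$,
\begin{equation}\label{coeff}
(b_i-j+pN_{i-1})c_{i,j}+p(N_i-j+1)c_{i,j-1}\equiv\begin{cases}P_{i,j},&j<b_i,\\ P_{i,j}-P_{i-1,1},&j=b_i.\end{cases}
\end{equation}
The case $j=1$ and \eqref{P} give (iii).
\end{proof}

\begin{cor}\label{nonzero}
The numbers $y_i$, $w_i$ are not all zero.
\end{cor}

\begin{proof}
Otherwise the $r_i$ may be taken arbitrarily large, so all $F_i$ vanish. Then over the Robba ring $\M$ is a sum of two modules of non-zero slope, and is not \'etale.
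\end{proof}

\section{Periodic discs}\label{discs}

\subsection{The maps $\Theta_i$}
Folding an ideal of depth $r$ at $c$ gives a larger ideal, or the same one, of depth $r-2s$, where $s=\max(0,r-v(c))$. We call $s$ the \emph{drop} of the fold.

If $t\notin I$ and $J=t*I$, then comparing depths and types shows that $(w/t)^2I\subset w*J$ for every $w$. So $\Theta_i(t+I)$ does not depend on the centre $t$. Also, the closure of $\Theta_i(\Delta)$ depends only on the closure of $\Delta$. The one further case to check is that $b_i=2$ and $v(t)$ is the depth $r$ of $I$. Then $v(\delta)\geq2v(w_i)-r$, which is at least the depth of $w_i*J$.

For a disc $\Delta$ of depth $r$ with a chosen centre, let $\Delta^\varepsilon$ be the disc with the same centre and type, of depth $r+\varepsilon$ if $\Delta$ is open and $r-\varepsilon$ if $\Delta$ is closed. For small $\varepsilon>0$ the definitions give
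\begin{equation}\label{move}
\Theta_i(\Delta^\varepsilon)=\Theta_i(\Delta)^\varepsilon,
\end{equation}
with the same effective folds, which now all have positive drop.

The discs with a given closure $\xi$ form a projective line $S(\xi)$ over $\bar\F_p$, with $\xi$ itself as the point at infinity. They are the directions at $\xi$ in the tree of closed discs, so fractional linear transformations induce homographies between these lines.

\begin{lemma}\label{kinds}
Let $r'$ be the common depth of the ideals $J$ for the discs in $S(\xi)$.
\begin{enumerate}
\item[(a)] If $b_i=0$ and $v(w_i)>r'$, or if $b_i=2$ and $v(w_i)<r'$, then $\Theta_i$ is a homography on $S(\xi)$, and all exponents equal $b_i/2$.
\item[(b)] If $v(w_i)=r'$, then $\Theta_i$ is constant on $S(\xi)$.
\item[(c)] Otherwise the image of a disc depends only on the type of $J$. The two types give one open and one closed image, with distinct exponents whose sum is $b_i$.
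\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\Theta_i$ is induced by $x\mapsto y_i+x$ or by $x\mapsto y_i-w_i^2/x$. In (b), $w_i*J$ is always closed. In (c), the exponents are $\{0,b_i\}$ with $b_i\neq0$, or $\{1,b_i-1\}$ with $b_i\neq2$. It remains to see that there is only one open image. If $b_i\neq0,2$, its centre is $y_i$. If $b_i=0$, it comes from $\xi$ alone. If $b_i=2$, it comes from the unique disc for which $J$ is open. This is the open disc containing $0$ if $0\in\xi$, and $\xi$ otherwise.
\end{proof}

\begin{prop}\label{dich}
Exactly one of the two configurations in Theorem~\ref{main} occurs.
\end{prop}

\begin{proof}
Let $\T$ be the Bruhat--Tits tree of $E$, viewed as the set of closed discs $B(t,r)$ with $t\in E$ and $r\in\mathbb R$. The formulas for $\Theta_i$, followed by closure, define a self-map of $\T$. It is continuous and piecewise isometric on each path $r\mapsto B(t,r)$, so it does not increase distances.

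For large $R$, let $\T_R$ be the finite subtree of discs of depth at most $R$ inside $B(0,-R)$. The composite of $\Theta$ with the retraction onto $\T_R$ has a fixed point $\xi$. Suppose that $\Theta(\xi)\neq\xi$. Since $\Theta(B(0,-R))=B(0,2-R)$ lies in $\T_R$, the disc $\xi$ must have depth $R$ and contain $\Theta(\xi)$. All depths in its first $f$ steps are then at least $R-2$. The depth after a fold at $c$ is at most $v(c)$, and $R$ is large, so all $w_i=0$. Then $y_0\in\Theta(\xi)\subset\xi$, and the successive centres may be taken to be the $y_i$. For the same reason these all vanish, contrary to Corollary~\ref{nonzero}.

So $\Theta$ fixes $\xi$ in $\T$. The depth of $\Theta(B(t,r))$ is piecewise of the form $\pm r+c$, with rational constants and break points, so we may assume that $\xi$ has rational depth. Now $\Theta$ acts on $S(\xi)$. If all steps are of kind (a), it is a homography and has a fixed point. Otherwise its image has at most two elements, so it has a fixed point or a cycle of length two. In the latter case some step is of kind (c), and there $n_i\neq n_{i+f}$.

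Suppose that both configurations occur, and let $\xi$ be the closure of the pair in (2). Enlarge $E$ to contain the centres. The segment in $\T$ from $\xi$ to the closure of the fixed disc is fixed pointwise. So by \eqref{move} some element of $S(\xi)$ is fixed. Then $S(\xi)$ has three periodic elements, all steps are of kind (a), and $n_i=n_{i+f}$ for all $i$. This is a contradiction.
\end{proof}

\subsection{Good orbits}
Take an orbit $\Delta_i=t_i+I_i$ as in (1) or (2), extended to $i\in\Z$ by periodicity. Let $J_i$ and $\delta_i$ be the data of step $i$, computed from $t_{i-1}$. Let $r_i$ be the depth of $I_i$, and let $s_i$, $s_i'$ be the drops of the first and second folds, with $s_i=0$ if $b_i=0$. The drops have period $f$, and
$$r_{i-1}-r_i=2(s_i+s_i'),\qquad\sum_{i=1}^f(s_i+s_i')=1.$$
Write $v(w_i)=r_i+s_i'+m_i$, with $0\le m_i\le\infty$. If $b_i=2$ and the first fold is effective, then
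\begin{equation}\label{delta}
v(\delta_i)=r_i-s_i+2m_i.
\end{equation}
We always have $t_i\in y_i+\delta_i+I_i$. If $b_{i+1}\neq0$, then $v(t_i)\geq r_i-s_{i+1}$. If $b_{i+1}=0$, then $y_i=0$ and $\delta_{i+1}=t_i$. By induction from the last non-zero digit,
\begin{equation}\label{centres}
v(\delta_i),\ v(t_i),\ v(y_i)\ \geq\ r_i-\max_js_j.
\end{equation}
In particular, Proposition~\ref{bounds} applies to $(r_i)$. If $b_i=2$ and $b_{i+1}=p-1$, then $f\geq2$, so $r_{i+1}\geq r_{i-1}-2$, and part (iii) gives
\begin{equation}\label{wy}
v(w_i)\geq\min(v(y_i),r_{i-1})+1.
\end{equation}

Call a fold \emph{critical} if it has drop 1 and is not the second fold of a step with digit 2. Call the orbit \emph{good} if it has the following three properties.
\begin{enumerate}
\item[(G1)] For all $i$, $v(w_i)$ differs from the depth of $J_i$. That is, $s_i'+m_i>0$.
\item[(G2)] There is no $i$ with $b_i=2$, $b_{i+1}=p-1$, $s_i'>0$ and $s_i+s_i'=1$.
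\item[(G3)] If there is a critical fold, then the orbit is as in (2), only critical folds are effective, and for each $i$ one of $\Delta_i$, $\alpha^2\Delta_{i+f}$ is open and the other is closed.
\end{enumerate}

\begin{prop}\label{good}
An orbit as in {\rm(2)} is good. An orbit as in {\rm(1)} can be replaced by a good one without changing the representation written in Theorem~\ref{main}\,{\rm(1)}.
\end{prop}

\begin{proof}
In case (1), apply \eqref{move} with a small rational $\varepsilon$. This changes neither the $n_i$ nor $\lambda$, and gives (G1). The effective folds now have positive drop, and there is an even number of them in a period. So all drops are less than 1, and (G3) is vacuous.

In case (2), the orbits of $\Delta_0$ and $\Theta(\Delta_0)$ never merge. So no step is of kind (b), which is (G1). If there is a critical fold, then its step, and every step with a non-zero digit, is of kind (c). The other steps preserve types. So one of the two discs is always open and the other closed. A second fold of drop 0 is ineffective by (G1). A first fold of drop 0 is ineffective on the closed disc. If it were effective on the open one, both ideals $J$ would be closed and the orbits would merge. This proves (G3).

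Now suppose that (G2) fails at $i$. Then $v(w_i)=r_i+1-s_i<r_{i-1}+1$, so \eqref{wy} and \eqref{centres} give $v(y_i)=v(w_i)-1$. For $i<k<i+f$ we have $r_k=r_i$, so $v(y_k)$ and $v(w_k)$ are at least $v(w_i)-1$. Start a new orbit in position $i-1$ with the closed disc of centre $0$ and depth $v(w_i)+\frac12$. Its only effective folds in a period are the second fold of step $i$, at $w_i$, and the first fold of step $i+1$, at $y_i$. Each has drop $\frac12$. This is a good orbit as in (1), so by Proposition~\ref{dich} we are not in case (2).

In case (1), the effective folds of the old orbit are the two folds of step $i$. Since $s_i>0$ and $v(y_i-w_i^2/t_{i-1})\geq r_i>v(y_i)$, the unit $y_it_{i-1}/w_i^2$ reduces to 1. The formula in (1) does not depend on where the period starts. It is also unchanged when all types are reversed, since this exchanges its two summands. So we may start at $i-1$ with closed discs. Both orbits then have $n_i=1$ and all other exponents zero. Their values of $\lambda$ are $-t_{i-1}/(a_pw_i)$ and $-w_i/(a_py_i)$, which have the same reduction.
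\end{proof}

\section{The reduction}\label{reduction}

\subsection{Preliminaries}
Fix a good orbit, and choose centres with $t_{i+f}=\alpha^{-2}t_i$ in case (1), and $t_{i+2f}=\alpha^{-4}t_i$ in case (2). If there is a critical fold, choose $t_i$ in whichever of $\Delta_i$, $\alpha^2\Delta_{i+f}$ is open, with $t_{i+f}=\alpha^{-2}t_i$. Put $\iota_i=y_i+\delta_i-t_i\in I_i$. Choose $\rho_i$ with $v(\rho_i)=r_i/2$ and $\rho_{i+f}=\alpha^{-1}\rho_i$. We shall use the periodic bases
\begin{equation}\label{basis}
\rho_ie_i,\qquad\rho_i^{-1}\big(g_i+(y_i+\delta_i)e_i\big).
\end{equation}
We write matrices without the factors $\rho_i$, but \emph{their valuations, integrality and reductions always refer to the rescaled bases}. For a matrix going from depth $r$ to depth $r-2s$, rescaling adds
$$\mat{s}{s-r}{r-s}{-s}$$
to the valuations of the entries. The \emph{line} of an ideal is the first coordinate axis if the ideal is closed, and the second if it is open. From now on $\theta<1$ is sufficiently close to 1.

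Consider a fold $c*I$ of drop $s$, where $I$ has depth $r$, and a series
\begin{equation}\label{Psi}
\Psi\in cz^k+z^{k+1}E[[z]],\qquad v_1(\Psi)\geq r-s-k.
\end{equation}
Write $n(\Psi)=Y(\Psi)M(\Psi)$, where $Y(\Psi)=1$ if the fold is ineffective, and otherwise
$$Y(\Psi)=\bar n(u^k/c),\qquad M(\Psi)=\mat1\Psi{-u^k/c}{1-u^k\Psi/c}.$$
We regard $M(\Psi)$ as going from depth $r$ to depth $r-2s$.

\begin{lemma}\label{fold}
The matrix $M(\Psi)$ is integral, and its entries have $v_\theta$ at least
$$\mat s{-k\theta}{k\theta}{-\theta}.$$
If $s<1$, or if $\Psi=cz^k$, then its reduction maps the line of $I$ to the line of $c*I$. Up to rescaling, the multiplier is $1$ for an ineffective fold, $-u^k/c$ for a fold from closed to open, and $cz^k$ for a fold from open to closed.
\end{lemma}

\begin{proof}
After rescaling, the coefficient of $z^j$ in the upper right entry has valuation at least $j-k$. For an effective fold, the lower right entry has no constant term, and its coefficient of $z^j$ has valuation at least $j-s$. This gives the first claim. Under the stated hypothesis it also shows that, for an effective fold, the lower right entry reduces to zero. Finally, an effective fold of a closed ideal has $s>0$, and an ineffective fold of an open ideal has $v(c)>r$. The claim about lines follows in each of the four cases.
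\end{proof}

Put $t=t_{i-1}$. To the first and second folds of step $i$ we attach series $\Psi$ and $\Psi'$ as follows.
$$\begin{array}{c|cc}
&\Psi&\Psi'\\ \hline
b_i=0&0&F_i-y_i+t(Q_i^{-1}-1)\\
b_i=1,2&t/Q_i+F_i-y_i-w_iz&w_iz\\
b_i\geq3&t/Q_i&F_i-y_i
\end{array}$$
By normality and Proposition~\ref{bounds}, they satisfy \eqref{Psi} with $(c,k)=(t,b_i)$ and $(w_i,1)$ respectively, apart from one harmless change. When $b_i=0$, the leading coefficient of $\Psi'$ is $w_i-ph_it$. By (G1) we have $s_j-2m_j<1$ for all $j$, so \eqref{delta} and the induction used for \eqref{centres} give $v(pt)>r_{i-1}$. The change therefore affects neither the fold nor the reduction of its multiplier.

The matrix of $\varphi$ in the bases \eqref{basis} is
$$n(F_i-y_i-\delta_i+t/Q_i)\,d(Q_i)\,n(\iota_{i-1})=Y_iM_i,$$
where, putting $\delta'=\delta_i$ if $b_i=2$ and $\delta'=0$ otherwise,
\begin{align*}
M_i&=M(\Psi')\,M(\Psi)\,d(Q_i)\,n(\iota_{i-1}),\\
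Y_i&=n(-\delta')\cdot n(\Psi')\,Y(\Psi)\,n(-\Psi')\cdot Y(\Psi').
\end{align*}
The matrix $M_i$ is integral with determinant $Q_i$. If $b_i\neq0$, the two rows of $M(\Psi)d(Q_i)$ have $v_\theta\geq0$ and $v_\theta\geq(b_i-1)\theta$. The two columns of $M(\Psi')$ have $v_\theta\geq0$ and $v_\theta\geq-\theta$, and $M(\Psi')=1$ if $b_i=1$. This gives condition (a) of Lemma~\ref{lift}. If $b_i\geq3$, the same estimates show that the second row of $M_i$ has $v_\theta>0$, and so does its upper left entry when $s_i+s_i'>0$. This gives condition (b). It remains to remove $Y_i$.

\begin{prop}\label{error}
For each $i$, either $v_\theta(Y_i-1)>0$, or $Y_i\in\mathrm{SL}_2(E[u])$ and
\begin{equation}\label{next}
v_\theta\big(M_{i+1}\,\varphi(Y_i-1)\,M_{i+1}^{-1}\big)>0.
\end{equation}
\end{prop}

We prove this in the next two subsections, writing $b,w,s,s',m$ for $b_i,w_i,s_i,s_i',m_i$. Suppose that $Y_i=1+uZ_1+u^2Z_2$, for constant matrices with $v(Z_1)\geq-\tau$ and $v(Z_2)\geq-2$. By \eqref{height}, inequality \eqref{next} then holds provided that
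\begin{equation}\label{tau}
\tau<1,\qquad\text{or}\qquad\tau<2\ \text{ and }\ b_{i+1}\neq p-1.
\end{equation}

\subsection{The case $b=2$ with an effective first fold}
Here $\Psi'=wz$ and $\delta'=-w^2/t$. Put $\zeta=wu/t$. Multiplying out gives
$$Y_i=\mat{1+\zeta+\zeta^2}{-w^2\zeta/t}{u^2/t}{1-\zeta}\qquad\text{or}\qquad Y_i=\mat{1+\zeta}{-w^2\zeta/t}{u/w}{1-\zeta},$$
according as the second fold is ineffective or effective. Since $v(t)=r_i+2s'+s$ and $v(w)=r_i+s'+m$, we have $v(Z_2)\geq-2$, and we may take
$$\tau=s'+\max(0,\ s-m,\ 2s-3m).$$
By (G1), $\tau<2$. If $b_{i+1}=p-1$, then \eqref{delta} gives $v(y_i)\geq r_i+\min(-s_{i+1},2m-s)$. So by \eqref{wy},
$$s'+m\geq\min(1-s_{i+1},\ 1+2m-s).$$
If $s'+m\geq1+2m-s$, then $m=0$ and $s+s'=1$, which contradicts (G1) and (G2). Hence $s'+m\geq1-s_{i+1}\geq s+s'$. So $m\geq s$ and $\tau=s'$, which is less than 1 by (G2). Thus \eqref{tau} holds.

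\subsection{The remaining cases}
Now $\delta'=0$. Suppose first that $b\geq3$ and the first fold is effective. Then $s'<1$ by (G3), so $v_\theta(Y(\Psi')-1)\geq\theta-s'>0$. Also
$$n(\Psi')\,Y(\Psi)\,n(-\Psi')-1=\frac{u^b}t\mat{\Psi'}{-(\Psi')^2}1{-\Psi'}.$$
The lower left entry has $v_1=b-s-2s'>0$, and the diagonal entries have $v_1\geq b-1-s-s'>0$. The upper right entry has $v_1\geq b-2-s\geq0$. If $s=1$, then $m>0$, so $v_1(\Psi')>r_i-1$ by Proposition~\ref{bounds}\,(i), and this last bound is strict. Hence $v_\theta(Y_i-1)>0$.

In all other cases, either $Y_i=1$, or $Y_i=\bar n(u/c)$ comes from a single effective fold with $k=1$. If its drop is less than 1, then $v_\theta(Y_i-1)>0$. If its drop is 1, we may take $\tau=1$, and \eqref{tau} holds unless $b_{i+1}=p-1$.

So let the drop be 1 and $b_{i+1}=p-1$. By (G2) the fold is critical. By (G3) and the choice of centres, $v(t_i)>r_i$ and $v(\iota_i)>r_i$. It follows from the definition of $M_{i+1}$ that its second column has $v_\theta\geq\varepsilon$, for some $\varepsilon>0$ independent of $\theta$. The entries of $M_{i+1}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)M_{i+1}^{-1}$ are, up to sign, products of two entries of this column divided by $Q_{i+1}$. So the left side of \eqref{next} is at least $p\theta-1+2\varepsilon-(p-1)\theta$, which is positive. This proves Proposition~\ref{error}.\qed

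\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{dich} and \ref{good}, we may work with a good orbit. Change the $i$-th basis by $Y_i$ whenever the second alternative of Proposition~\ref{error} is used. The matrices of $\varphi$ become $(1+X_i)M_i$ with $v_\theta(X_i)>0$. By Lemma~\ref{lift}, the $\bar M_i$ compute the reduction.

In case (2), put $\chi=\prod_{i=1}^{2f}(\omega_i')^{n_i}$. Then $\chi^{1-q}=(\omega_0')^{(q-1)\ell}$, where $\ell=\sum_{i=1}^f(n_i-n_{i+f})p^{f-i}$. The differences $n_i-n_{i+f}$ are not all zero and have absolute value at most $p-1$. So $0<|\ell|<q$, and $\chi\neq\chi^q$ on inertia.

Suppose that there is no critical fold. By Lemma~\ref{fold}, $\bar M_i$ maps the line of $I_{i-1}$ to the line of $I_i$. The factor $d(Q_i)$ contributes $u^{b_i}$ exactly when $I_{i-1}$ is open, so the multiplier has the form $\gamma_iu^{n_i}$. In case (1), rescaling over a period contributes $\alpha$ if $\Delta_0$ is closed and $\alpha^{-1}$ if it is open. Since $\alpha/a_p$ reduces to 1, we get $\gamma_1\cdots\gamma_f=\bar\lambda^{-1}$. By \eqref{rankone}, the first character in (1) occurs in $\bar V^{ss}$, and the determinant gives the second. In case (2), the same argument over $K'$ shows that $\chi$ occurs on inertia, so $\bar V^{ss}\cong\ind(\chi)$.

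Suppose that step $i$ contains a critical fold, with $k$ as in \eqref{Psi}. The bases and the matrices $M_j$ then have period $f$. By (G3), the matrices attached to the other folds, and the $n(\iota_j)$, reduce to the identity. So modulo the maximal ideal, $\varphi^f$ acts on the $i$-th component by
$$\mat0{\gamma u^{B-k}}{-\gamma^{-1}u^k}{\kappa u^{B-1}},\qquad B=\sum_{j=0}^{f-1}p^jb_{i-j},$$
for some $\gamma\in\bar\F_p^\times$ and $\kappa\in\bar\F_p$. If $\kappa=0$, inertia acts through $(\omega_i')^{q(B-k)+k}$ and its $q$-th power. These are $\chi$ and $\chi^q$, in some order.

For general $\kappa$, rescale by powers of $u^{1/(q^2-1)}$ to make the antidiagonal entries constant. The remaining entry becomes $\kappa u^e$, where
$$e=\frac{B+(q-1)k}{q+1}-1.$$
If $e>0$, it can be removed by successive approximation, and again $\bar V^{ss}\cong\ind(\chi)$. If $e\le0$, then $k=1$ and $B\le2$. The value $B=2$ would make the fold a second fold with digit 2, which is not critical. So $B=1$: the digit $b_i$ is 1, the others vanish, and no second fold is effective. Conversely, these conditions make the first fold of step $i$ critical.

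In this last case $\Psi=tz(1+pz)^{-h_i}+F_i-y_i$, and $v_1(F_i-y_i)\geq r_{i-1}-1=v(t)$. So $\kappa$ is the reduction of $ph_i/\alpha$. If $p\mid h_i$, then $\kappa=0$ and we are done. Otherwise $\varphi^f$ has the non-zero eigenvalue $\kappa$ modulo $u$. Iterating $\kappa^{-1}\varphi^f$ lifts an eigenvector, so $\mu_{\kappa^{-1}}$ occurs in $\bar V^{ss}$. This is the exception in (2).
\end{proof}

\section{Examples}\label{examples}

\subsection{Large digits}

\begin{proof}[Proof of Corollary~\ref{generic}]
Let $(r_i)$ be non-increasing, with $r_{i+f}=r_i-2$ and $v(y_i)\geq r_i-1$. Apply Proposition~\ref{bounds}\,(iii) to $(r_i-c)$, where $c\geq0$ is minimal such that all $v(w_i)\geq r_i-c$. It gives $v(w_i)\geq\min(r_i,r_i-c+1)$. So $c=0$, and
\begin{equation}\label{gen}
v\big((b_i-1)w_i+pN_iy_i\big)\geq r_i+1.
\end{equation}
Note that $N_i\equiv b_i-h_i\bmod p$.

If $k$ is dominant, take $r_i=v(y_k)-1$ for $k<i\le k+f$. Then $v(w_i)>r_i$ for $i\not\equiv k\bmod f$, and $v(w_k)=r_k$ exactly when $p\nmid N_k$. Start in position $k$ with the closed disc of centre $y_k$ and depth $r_k$. If $p\nmid N_k$, it is fixed, with effective folds at $y_k$ and $w_{k+f}$. Then $\bar\lambda$ is the reduction of $-a_py_k/w_k$, which \eqref{gen} evaluates. If $p\mid N_k$, it is exchanged with the open disc of the same centre and depth, and Theorem~\ref{main}\,(2) applies.

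Suppose that no index is dominant. By \eqref{gen} and Corollary~\ref{nonzero}, some $y_i\neq0$. So the proofs of Propositions~\ref{dich} and \ref{good} apply with all $w_i$ replaced by $0$, condition (G2) being vacuous. In the resulting good orbit, a fold of drop 1 would give a dominant index, by (G3). Hence $v(y_i)>r_i-1$ for all $i$, and $v(w_i)>r_i$ by \eqref{gen}. This is therefore also an orbit for the true $w_i$.
\end{proof}

Small digits behave differently. Let $f\geq2$, and take parallel weights $h_i\equiv1\bmod(p-1)$. Then all $b_i=1$ and all $w_i=0$. When there is a dominant index, the reduction is irreducible for every value of $h_i$ modulo $p$. For $f=1$ it is reducible unless $p\mid h$.

\subsection{The case $K=\Q_p$}
We compare with \cite[Theorem 1.1]{BGR}, whose integers $r$ and $b$ are our $h-1$ and (modulo $p-1$) our $b-1$. Omit the index $0$, and put $\nu=-a_py/w$. For $b=1$, Theorem~\ref{main}\,(2) gives $\ind(\omega')$ if $p\mid h$, and the exceptional case otherwise. For $b\geq2$ it gives:
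$$\begin{array}{c|ccc}
&v(\nu)<0&v(\nu)=0&v(\nu)>0\\ \hline
b\geq3&\ind((\omega')^b)&\mu_{\bar\nu}\omega^{b-1}\oplus\mu_{\bar\nu^{-1}}\omega&\ind((\omega')^{b-1+p})\\
b=2&\ind((\omega')^2)&\multicolumn{2}{c}{\mu_{\bar\lambda}\omega\oplus\mu_{\bar\lambda^{-1}}\omega,\ \text{ with }\bar\lambda+\bar\lambda^{-1}=\bar\nu}
\end{array}$$
For $b=2$ one takes as centre a root of $t=y-w^2/(\alpha^2t)$ of least valuation.

Take $r_0=\min(v(w),v(y)+1)$. Equations \eqref{coeff} and \eqref{P} give, modulo elements of valuation $\geq r_0+1$,
$$(b-1)w+pNy\equiv\begin{cases}0,&b\geq4,\\ (N-1)(N-2)p^2\alpha^{-2}w,&b=3,\\ (1-N)p\,\alpha^{-2}w,&b=2,\end{cases}$$
where $N=(h-b)/(p-1)$. For $b\geq4$ this gives Corollary~\ref{generic}. For $b=2$, it gives $v(\nu)<0$ if $p\nmid r$, and $\nu\equiv\frac{a_p}p-\frac{r-p}{a_p}$ if $p\mid r$. For $b=3$ and $p\nmid r-2$, it gives
$$\nu\equiv\frac2{2-r}\Big(\frac{a_p}p-\binom r2\frac p{a_p}\Big).$$
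These are the formulas of \cite{BGR}. For $b=3$ and $p\mid r-2$, the table shows the same trichotomy as in \cite{BGR}, but the congruence above is too coarse to recover their closed expression for $\nu$.

\end{document}
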